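\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{example}{Example}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Identities that force a quasigroup to be a loop]{The Identities That Force a Quasigroup to Be a Loop Cannot Be Recognized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak associative law is an identity whose two sides are bracketings of the same string of variables; the identities of Bol-Moufang type are the best known examples. In 1967 Belousov asked how to recognize the identities that force a quasigroup to be a loop. We prove that no algorithm does this, even for a single weak associative law in a bounded number of variables, only one of which is repeated. Nor can one decide whether such a law implies associativity, or any other fixed nontrivial weak associative law. It is also undecidable whether a weak associative law forces a loop to be a group. All three problems remain undecidable for finite quasigroups and loops. If no variable is repeated, Belousov's question has a simple arithmetical answer.
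\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper has two aims. The first is to settle Problem 18 of Belousov's book \cite[p.~217]{Be67}, which asks how to recognize the identities that force a quasigroup to be a loop. We take ``recognize'' to mean ``decide by an algorithm'', and we show that it cannot be done. The second is to show that the classification of quasigroups and loops of Bol-Moufang type, completed by Phillips and Vojt\v{e}chovsk\'y in \cite{PV1}, \cite{PV2}, has no effective continuation to longer laws of the same kind.

Each question answered in \cite{PV2} asks whether a law has a certain consequence in quasigroups: a neutral element, associativity, or another law. Two kinds of certificate are used there:
\begin{enumerate}
\item[(i)] an equational proof, when the answer is yes;
\item[(ii)] a finite quasigroup, when the answer is no.
\end{enumerate}
A computer can search for both. If one of the two always existed, all such questions would be decidable. We will see that there are laws for which neither exists, and that no other method can succeed in general.

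To every finite presentation of a group $G$ we attach a law $\cE$, true in all groups. If $G$ is trivial, every quasigroup satisfying $\cE$ is a group. If $G$ is not trivial, $\cE$ holds in a quasigroup with no left or right neutral element and with no short identities. For finite quasigroups the same alternative is governed by the finite quotients of $G$. A second law $\cE'$ plays a similar role for loops. The precise statement is Theorem \ref{Th:Main}.

The idea is to make the translations of a quasigroup generate a group which is the normal closure of an image of $G$, so that it collapses together with $G$. The difficulty is to express this without division, by laws that every group satisfies, and finally by just one law. No computer calculations are used.

\section{Weak associative laws}

\noindent A \emph{quasigroup} is a nonempty set $Q$ with a multiplication for which all translations $L_y\colon x\mapsto yx$ and $R_y\colon x\mapsto xy$ are bijections. It is a \emph{left loop} if some $L_y$ is the identity map, a \emph{right loop} if some $R_y$ is, and a \emph{loop} if it is both. The \emph{nucleus} of a loop consists of the elements that associate with all pairs of elements, in each of the three positions; it is a subgroup. A quasigroup is \emph{affine} if
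\[
   x\cdot z=\alpha(x)+c+\beta(z)
\]
for some group $(Q,+)$, not necessarily commutative, some $c\in Q$, and some automorphisms $\alpha$, $\beta$ of $(Q,+)$. We compose maps from right to left and write $[g,h]=ghg^{-1}h^{-1}$.

All terms in this paper are built from variables by multiplication alone. The \emph{address} of an occurrence of a variable in a term is the sequence of left and right turns leading to it from the root. The \emph{depth} of an identity is the greatest length of an address in it. An identity is \emph{nontrivial} if its sides are different terms. It is a \emph{weak associative law} if its sides become the same string when brackets are erased. Such laws hold in every group. The $60$ identities \emph{of Bol-Moufang type} are the nontrivial weak associative laws with strings of length four in three distinct variables.

Loops of Bol-Moufang type were studied by Fenyves \cite{Fe} and classified in \cite{PV1}. Kunen proved that Moufang quasigroups are loops \cite{Ku1}. He then asked which weak associative laws force a quasigroup to be a loop, and settled the laws of Bol-Moufang type \cite{Ku2}. The $26$ quasigroup varieties defined by these laws, with their inclusions and one-sided neutral elements, were found in \cite{PV2}; see also \cite{DS}. Krape\v{z} and Shcherbacov \cite{KS} extended Belousov's question to one-sided neutral elements and related it to derivatives of quasigroups. Another finite family of quasigroup laws was recently classified by Le Floch \cite{LF}.

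On the negative side, many properties of finite sets of identities in arbitrary algebras are undecidable, by work of Perkins \cite{Pe} and McNulty \cite{McN}. Mal'cev \cite{Ma} constructed a finitely based variety of commutative loops with undecidable equational theory. In his result the hypotheses are fixed and the conclusion varies, whereas in Belousov's problem the conclusion is fixed. We know of no earlier undecidability result for that problem.

\section{Results taken from the literature}

\begin{theorem}[Adian \cite{Ad}, Rabin \cite{Ra}]\label{Th:AR}
There is a number $k_0$ such that no algorithm decides whether a finite presentation with at most $k_0$ relators defines the trivial group.
\end{theorem}

\noindent The bound comes from the standard proof, which adds a fixed number of relators to one presentation with unsolvable word problem; see \cite{Mi}.

\begin{theorem}[Bridson and Wilton \cite{BW}]\label{Th:BW}
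No algorithm decides whether a finitely presented group has a nontrivial finite quotient.
\end{theorem}

\begin{theorem}[Acz\'el, Belousov and Hossz\'u \cite{ABH}]\label{Th:ABH}
Suppose that four quasigroup operations on a set $Q$ satisfy $(x*_2y)*_1z=x*_3(y*_4z)$. Then there are a group $(Q,+)$ and permutations $\delta$, $\varepsilon$, $\phi_1$, $\phi_2$, $\phi_3$ of $Q$ such that
\begin{align*}
 u*_1z&=\delta u+\phi_3z, & \delta(x*_2y)&=\phi_1x+\phi_2y,\\
 x*_3v&=\phi_1x+\varepsilon v, & \varepsilon(y*_4z)&=\phi_2y+\phi_3z.
\end{align*}
\end{theorem}

The next result is needed only in Section \ref{Sc:Special}. We quote it in the form given in \cite{LW}.

\begin{theorem}[Belousov {\cite[Theorem 4]{Be66}}]\label{Th:Be}
A quasigroup that satisfies a nontrivial weak associative law without repeated variables is affine.
\end{theorem}

\section{Words in translations}

\noindent Until the end of Section \ref{Sc:Loops} we fix an integer $d\ge1$ and a \emph{perfect} group
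\[
   G=\langle g_1,\dots,g_n\mid r_1,\dots,r_k\rangle ,
\]
possibly trivial. Call a group \emph{$G$-generated} if it is the normal closure of a homomorphic image of $G$. Every $G$-generated group is perfect.

A \emph{letter} is a symbol $L_{\sigma}^e$ or $R_{\sigma}^e$, where $e\ge1$ and $\sigma$ is a term in the single variable $y$. If $y$ occurs $q$ times in $\sigma$, these letters have \emph{weight} $(eq,0)$ and $(0,eq)$, respectively. Let $F$ be the free group on a finite set of letters, and $F'$ its commutator subgroup. The weight extends to a homomorphism $F\to\Z^2$. A quasigroup $Q$ together with a value of $y$ in $Q$ determines a homomorphism $F\to\operatorname{Sym}(Q)$.

A word is \emph{positive} if it contains no inverses of letters. If $U$ is a positive word of weight $(i,j)$, then $Ux$ is a term with string $y^ixy^j$. A pair $(U,U')$ of positive words of equal weight is called \emph{admissible}. For such a pair, $Ux=U'x$ is a weak associative law.

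We remove inverses with the help of a positive integer $m$, to be specified in Section \ref{Sc:Matrices}. Given a word $W$, let $W^+$ be obtained by replacing each inverse letter $A^{-1}$ with $A^{m-1}$. Let $W^-$ be the product of the powers $A^m$, one for each replacement made. If $W$ has weight zero, in particular if $W\in F'$, then $(W^+,W^-)$ is admissible. For a homomorphism $\psi$ from $F$ to a group we have:
\begin{align}
&\text{if all $\psi(A^m)$ are central in $\psi(F)$, then }\psi(W^+)=\psi(W)\psi(W^-);\label{Eq:Central}\\
&\text{if all $\psi(A^m)$ are trivial, then }\psi(W^+)=\psi(W)\text{ and }\psi(W^-)=1.\label{Eq:Trivial}
\end{align}

\begin{lemma}\label{Lm:Collapse}
Let $F$ be free on $q$ letters, and let $\varphi$ be a homomorphism of $F$ onto a $G$-generated group, with $\varphi(A^m)=1$ for all letters $A$. Let $w_1,\dots,w_e\in F$ have weight zero. Then there is a list $\Sigma$ of $k+e+q(q-1)$ admissible pairs with the following properties.
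\begin{enumerate}
\item[(i)] $\varphi(U)=\varphi(U')$ for all $(U,U')\in\Sigma$.
\item[(ii)] Let $\psi\colon F\to\Delta$ be a homomorphism with $\psi(U)=\psi(U')$ for all $(U,U')\in\Sigma$. If every homomorphism $G\to\Delta$ is trivial, then $\psi(w_1)=\dots=\psi(w_e)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\varphi(F)$ is perfect, the images of $g_1,\dots,g_n$ in it have the form $\varphi(X_1),\dots,\varphi(X_n)$ with $X_i\in F'$. Since these elements normally generate $\varphi(F)$, there are products $w_i'$ of conjugates of the $X_j^{\pm1}$ with $\varphi(w_i')=\varphi(w_i)$. The $k+e$ words
\[
   r_j(X_1,\dots,X_n),\qquad w_i^{-1}w_i'
\]
have weight zero and lie in the kernel of $\varphi$. Let $\Sigma$ consist of the pairs $(W^+,W^-)$ for these words $W$, and of the pairs $(A_1^mA_2,\,A_2A_1^m)$ for distinct letters $A_1$, $A_2$. Then (i) follows from \eqref{Eq:Trivial}.

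In (ii), the last pairs make every $\psi(A^m)$ central in $\psi(F)$. By \eqref{Eq:Central}, $\psi$ kills the $k+e$ displayed words. Hence $g_i\mapsto\psi(X_i)$ defines a homomorphism $G\to\Delta$, which must be trivial. Thus $\psi(w_i)=\psi(w_i')=1$.
\end{proof}

\section{A group of matrices}\label{Sc:Matrices}

\noindent We need a $G$-generated group with two generators of known finite order. We will use a group of elementary matrices. It is known that such groups, over finitely generated rings and in large dimension, can be generated by two elements of finite order; see for instance \cite{LTW}. We give a direct construction because we need a further property. The device of isolating one entry by a commutator with a shifted copy goes back to \cite{NN}.

Put $\ell=3n+1$ and $i_0=\ell^2+1$. Consider the maps $i\mapsto i+1$ and $i\mapsto(d+1)i$ of the integers. Let $J$ be the set of values at $i_0$ of the words of length at most $d$ in these two maps. \emph{Different words have different values.} Indeed, a word that uses the second map $q$ times has value
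\[
   (d+1)^qi_0+\sum_{j=0}^q n_j(d+1)^j ,
\]
where the $n_j\le d$ are the lengths of the runs of the first map. As $i_0\ge2$, this value lies in the interval $[(d+1)^qi_0,\,(d+1)^{q+1}i_0)$. So it determines $q$, and then the digits $n_j$.

Choose a prime $N$ larger than both $2\ell^2$ and $(d+1)\max J+2$, and a prime $p>N$. Set
\[
   m=2p^2N!.
\]
Let $K$ be the associative unital $\Fp$-algebra with $3n$ generators $g_i$, $g_i^{-1}$, $q_i$ and relations
\begin{equation}\label{Eq:K}
   g_ig_i^{-1}=g_i^{-1}g_i=1,\qquad r_1=\dots=r_k=1,\qquad \sum_{i=1}^n q_i(g_i-1)=1.
\end{equation}
We allow $K=0$. List the generators as $\theta_1,\dots,\theta_{\ell-1}$, and put $\theta_0=1$.

\begin{lemma}\label{Lm:Module}
If $G$ is nontrivial, there is a nonzero $K$-module $V$. If $G$ has a nontrivial finite quotient, $V$ can be taken finite.
\end{lemma}

\begin{proof}
A nontrivial finite quotient of $G$ is perfect, so it is not a $p$-group, and it has a nontrivial simple module $V$ over $\Fp$. If $G$ is nontrivial and has no such quotient, it is infinite, and we take $V=\Fp[G]$. In both cases $G$ fixes no nonzero vector. So the linear map $V\to V^n$, $v\mapsto((g_i-1)v)_i$, is injective. Let the $q_i$ act as the components of a linear left inverse of this map.
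\end{proof}

Let $S$ be the ring of $N\times N$ matrices over $K$, with matrix units $e_{ij}$ indexed by $0,\dots,N-1$ modulo $N$. Let $H$ be the group generated by all $E_{ij}(\theta)=1+\theta e_{ij}$, where $i\ne j$ and $\theta\in K$. For distinct $i$, $j$, $l$,
\begin{equation}\label{Eq:St}
   [E_{ij}(\theta),E_{jl}(\theta')]=E_{il}(\theta\theta').
\end{equation}
The $E_{ij}(1)$ generate the image of $\mathrm{SL}_N(\Fp)$. This contains the even permutation matrices, and conjugation by these moves any off-diagonal position to any other.

Let $a$ be the matrix of the even permutation $i\mapsto i+1$. Let $P$ be the matrix of an even permutation that fixes $0,\dots,\ell^2$ and sends each $i\in J$ to $(d+1)i$. One exists, since the parity can be adjusted on the points $N-2$, $N-1\notin J$. Put
\[
   B=\sum_{j=0}^{\ell-1}\theta_j\,e_{j,(j+1)\ell},\qquad b=(1+B)P.
\]
The row indices in $B$ are less than $\ell$, and the column indices lie between $\ell$ and $\ell^2$. Hence $B^2=0$, the matrix $1+B$ is the product of the $E_{j,(j+1)\ell}(\theta_j)$, and $P$ commutes with $B$. So $a$, $b\in H$, and $a^{pN!}=b^{pN!}=1$.

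\begin{lemma}\label{Lm:H}
The group $H$ is $G$-generated, and $H=\langle a,b\rangle$.
\end{lemma}

\begin{proof}
Let $\iota(g)=\diag(g,1,\dots,1)$ for $g\in G$. By Whitehead's lemma, $H$ contains $\diag(u,u^{-1},1,\dots,1)$ for every unit $u$ of $K$. The product of these matrices for $u=g$, $h$, $(hg)^{-1}$ is $\iota([g,h])$. As $G$ is perfect, $\iota$ is a homomorphism $G\to H$.

Let $H_0$ be the normal closure of $\iota(G)$. By \eqref{Eq:St}, the $\theta\in K$ with $E_{01}(\theta)\in H_0$ form an ideal. It contains each $g_i-1$, because $[\iota(g_i),E_{01}(1)]=E_{01}(g_i-1)$. By \eqref{Eq:K} it contains $1$, and so $H_0=H$.

Now let $H_1=\langle a,b\rangle$. The commuting factors $1+B$ and $P$ of $b$ have coprime orders, so $1+B\in H_1$. Fix $j<\ell$, and put $i=(j+1)\ell$ and
\[
   C=a^iBa^{-i}=\sum_{l=0}^{\ell-1}\theta_l\,e_{l+i,\,(l+1)\ell+i}.
\]
The column indices of $C$ lie between $\ell$ and $2\ell^2<N$, so $CB=0$. Among the row indices $l+i$ of $C$, only $i$ is a multiple of $\ell$, so $BC=\theta_je_{j,(j+2)\ell}$. Since $B^2=C^2=CB=0$, we get
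\[
   [1+B,1+C]=1+BC=E_{j,(j+2)\ell}(\theta_j)\in H_1 .
\]
Taking $j=0$ and conjugating by powers of $a$, we see that $H_1$ contains $E_{s,s+2\ell}(1)$ for all $s$. As $N$ is prime, \eqref{Eq:St} now gives $E_{st}(1)\in H_1$ for all $s\ne t$. Conjugating by even permutations, we obtain all $E_{st}(\theta_j)$. The $\theta_j$ generate the ring $K$, so \eqref{Eq:St} yields $H_1=H$.
\end{proof}

\begin{lemma}\label{Lm:Indep}
Let $V$ be a nonzero $K$-module. The positive words in $a$, $b$ of length at most $d$, including the empty word, act on the $S$-module $V^N$ as linearly independent operators over $\Fp$.
\end{lemma}

\begin{proof}
Place a nonzero $v\in V$ in coordinate $i\in J$, and zeros elsewhere. Then $a$ moves $v$ to coordinate $i+1$. Since $B$ kills the coordinates above $\ell^2$, $b$ moves $v$ to coordinate $(d+1)i$. Starting from $i_0$, different words therefore move $v$ to different coordinates.
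\end{proof}

\section{Distinguishing examples}

\noindent Throughout this section $M$ is a left $S$-module.

\subsection{A quasigroup}

\begin{example}\label{Ex:Q}
Let $Q_M$ be the set $M$ with the product $x\cdot z=ax+bz$.
\end{example}

\noindent Linear quasigroups of this kind, over commutative rings, already serve as counterexamples in \cite{Ku2}.

\begin{lemma}\label{Lm:QBad}
If $M=V^N$ with $V\ne0$, then $Q_M$ is neither a left loop nor a right loop, and it satisfies no nontrivial identity of depth at most $d$.
\end{lemma}

\begin{proof}
A left neutral element would force $b$ to act trivially, and a right neutral element would force $a$ to act trivially. Lemma \ref{Lm:Indep} excludes both.

Write $a$ for a left turn and $b$ for a right turn. The coefficient of a variable in the value of a term is then the sum of the addresses of its occurrences. By Lemma \ref{Lm:Indep}, if an identity of depth at most $d$ holds, each variable has the same set of addresses on both sides. So the sides are the same term.
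\end{proof}

Let $F$ be free on the four letters $L_y$, $R_y$, $L_{yy}$, $R_{yy}$. Take $M=S$ and $y=1\in S$, and let $\varphi\colon F\to\Pi$ be the resulting homomorphism onto a group $\Pi$ of permutations of $S$. Each element of $\Pi$ has the form $x\mapsto hx+t$, with \emph{linear part} $h\in H$ and $t\in S$. The letters have linear parts $b$ and $a$, and $S$ has characteristic dividing $p$, so $\varphi(A^m)=1$ for every letter $A$.

This case is universal: \emph{if $\varphi(W)$ is the map $x\mapsto hx+t$, then for every $M$ and every $y\in M$ the word $W$ acts on $Q_M$ as $x\mapsto hx+ty$.} The statement holds for letters, and it is preserved by products and inverses.

\begin{lemma}\label{Lm:Pi}
The group $\Pi$ is $G$-generated. There are $f_1$, $f_2$, $f_3\in\Pi$ such that in $Q_S$
\begin{equation}\label{Eq:Frame}
   (f_1x_1\cdot f_2x_2)\cdot f_3x_3=x_1\cdot(x_2\cdot x_3)\qquad\text{for all }x_1,x_2,x_3.
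\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Lm:H}, taking linear parts maps $\Pi$ onto $H$. The kernel consists of the maps $x\mapsto x+t$, where $t$ runs over an additive subgroup $T$ of $S$ with $HT=T$. We identify the kernel with $T$.

Put $t_0=a+b-1$. The map $L_{yy}L_y^{-1}$ adds $at_0$, so $t_0\in T$. Both $L_y$ and $R_y$ send the point $1$ to $1+t_0$. Following them by subtraction of $t_0$, we get elements of $\Pi$ that fix $1$ and have linear parts $b$ and $a$. So the stabilizer $\Pi_1$ of the point $1$ maps isomorphically onto $H$, and $\Pi=T\rtimes\Pi_1$.

Map $G$ into $\Pi_1\cong H$ as in Lemma \ref{Lm:H}, and let $\Pi_0$ be the normal closure of its image in $\Pi$. Then $\Pi_0\supseteq\Pi_1$. Taking commutators, we see that $\Pi_0$ contains $(h-1)t$ for all $h\in H$ and $t\in T$. In particular, $e_{ij}t\in T\cap\Pi_0$ for $i\ne j$. Applying this twice gives $e_{jj}t=e_{ji}e_{ij}t\in\Pi_0$, and summing over $j$ gives $t\in\Pi_0$. Hence $\Pi_0=\Pi$.

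Choose $f_1$, $f_2$, $f_3\in\Pi_1$ with linear parts $a^{-1}$, $b^{-1}a^{-1}ba$ and $b$. On each side of \eqref{Eq:Frame} the coefficients of $x_1$, $x_2$, $x_3$ are then $a$, $ba$, $b^2$. So the left side minus the right side is constant. Evaluating at $x_1=x_2=x_3=1$ shows that the constant is $(a-b)t_0\in T$. Replace $f_1$ by $x\mapsto f_1x-a^{-2}(a-b)t_0$.
\end{proof}

\subsection{A loop}

\begin{example}\label{Ex:L}
Let $Q'_M$ be the set $\Z_2\times M$ with the product
\begin{align*}
 (0,u)(0,v)&=(0,u+v), & (0,u)(1,v)&=(1,au+v),\\
 (1,u)(0,v)&=(1,u+bv), & (1,u)(1,v)&=(0,u+v).
\end{align*}
This is a loop with neutral element $(0,0)$. We call the first coordinate the \emph{parity}, and write $c=(1,0)$.
\end{example}

If $y$ is even, $L_y$ and $R_y$ act on each parity class by adding a constant. If $y$ is odd, $L_y^2$ and $R_y^2$ act on each parity class as affine maps with linear parts $b$ and $a$. Therefore
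\begin{equation}\label{Eq:Order}
   L_y^m=R_y^m=\mathrm{id}\qquad\text{for all }y\in Q'_M .
\end{equation}
In particular cases the constants vanish: $L_c^2(i,u)=(i,bu)$ and $R_c^2(i,u)=(i,au)$.

\begin{lemma}\label{Lm:LBad}
If $M=V^N$ with $V\ne0$, then $Q'_M$ satisfies no identity of Bol-Moufang type.
\end{lemma}

\begin{proof}
By the classification \cite{PV1}, a loop satisfying such an identity is left alternative, right alternative or flexible, or else all its squares lie in the left, the middle or the right nucleus. Every $w=(0,u)$ is a square, as $p$ is odd. We have
\[
   (cc)w=w(cc)=(0,u),\quad c(cw)=(cw)c=(0,bu),\quad (wc)c=c(wc)=(0,au).
\]
The operators $1$, $a$, $b$ are distinct by Lemma \ref{Lm:Indep}, so all six properties fail.
\end{proof}

\begin{lemma}\label{Lm:Tau}
There is a term $\tau(y)$, depending only on $m$ and $p$, such that $\tau((i,u))=(i,0)$ in every $Q'_M$.
\end{lemma}

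\begin{proof}
Let $\sigma=R_y^{m-3}y$ and $\tau=(\sigma^{(p+1)/2}\cdot y)^p$, with powers bracketed from the left. The even elements form a group in which every $p$th power is trivial, so $\tau(y)=(0,0)$ for even $y$.

Let $y=(1,u)$. By \eqref{Eq:Order}, $\sigma=R_y^{-2}(0,0)$. Since $R_y^2(0,v)=(0,av+2u)$, we have $\sigma=(0,-2a^{-1}u)$. Thus $\sigma^{(p+1)/2}\cdot y=(0,-a^{-1}u)(1,u)=c$. Finally, $c^p=c$.
\end{proof}

\section{A law for quasigroups}\label{Sc:Quasi}

\noindent Let $\varphi\colon F\to\Pi$ be as in Lemma \ref{Lm:Pi}. Apply Lemma \ref{Lm:Collapse} to the two words $L_{yy}^{-1}L_y^2$ and $R_{yy}^{-1}R_y^2$ of weight zero. We obtain a list $\Sigma$ of admissible pairs $(U_i,U_i')$, $1\le i\le\kappa$, where $\kappa=k+14$. Put
\[
   s_i=U_iu_i,\qquad t_i=U_i'u_i\qquad(1\le i\le\kappa),
\]
where the $u_i$ are new variables. Since $\Pi$ is perfect, there are $W_1$, $W_2$, $W_3\in F'$ with $\varphi(W_j)=f_j$. Put
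\[
   s_0=(W_1^+x_1\cdot W_2^+x_2)\cdot W_3^+x_3,\qquad
   t_0=W_1^-x_1\cdot(W_2^-x_2\cdot W_3^-x_3).
\]
Let $f$ be the product of $2\kappa+2$ arguments, bracketed from the left. With new variables $z_0,\dots,z_\kappa$, define $\cE$ to be the identity
\[
   f(s_0,z_0,s_1,z_1,\dots,s_\kappa,z_\kappa)=f(t_0,z_0,t_1,z_1,\dots,t_\kappa,z_\kappa).
\]
This is a weak associative law in $2k+33$ variables, and only $y$ is repeated.

\begin{lemma}\label{Lm:QHolds}
Every $Q_M$ satisfies all the laws $s_i=t_i$, and hence $\cE$.
\end{lemma}

\begin{proof}
For $M=S$ and $y=1$ this follows from Lemma \ref{Lm:Collapse}(i), \eqref{Eq:Trivial} and \eqref{Eq:Frame}. So for each $i$ the coefficients of $y$ and of the other variables in $s_i$ and $t_i$ agree as elements of $S$. The laws therefore hold in every $Q_M$.
\end{proof}

In an arbitrary quasigroup there is no obvious way to recover the laws $s_i=t_i$ from $\cE$. We will recover them up to central constants, and this will be enough.

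For a group $(Q,+)$, call a permutation \emph{affine} if it has the form $x\mapsto g+\gamma(x)$ with $\gamma$ an automorphism. Equivalently, it has the form $x\mapsto\gamma'(x)+g'$ with $\gamma'$ an automorphism. The affine permutations form a group $\operatorname{Hol}(Q,+)$, and both $\gamma$ and $\gamma'$ depend homomorphically on the permutation.

We recall a standard fact: if permutations satisfy $\pi(u+v)=\pi_1(u)+\pi_2(v)$ identically, then all three are affine. Indeed, $\pi_1(u)=\pi(u)-\pi_2(0)$ and $\pi_2(v)=-\pi_1(0)+\pi(v)$, whence $\pi(u+v)=\pi(u)-\pi(0)+\pi(v)$.

\begin{lemma}\label{Lm:Affine}
Every quasigroup $Q$ satisfying $\cE$ is affine.
\end{lemma}

\begin{proof}
Fix all variables except $x_1$, $x_2$, $x_3$. Each side of $\cE$ is a bijective function of the first argument of $f$, so $s_0=\pi(t_0)$ for a fixed permutation $\pi$. After a change of variables,
\[
   (x_1x_2)x_3=\pi\bigl(\pi_1x_1\cdot(\pi_2x_2\cdot\pi_3x_3)\bigr)
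\]
for some permutations $\pi_j$. Apply Theorem \ref{Th:ABH}, with $*_1$ and $*_2$ the product of $Q$, with $x*_3v=\pi(\pi_1x\cdot v)$, and with $y*_4z=\pi_2y\cdot\pi_3z$. Its first equation reads $x\cdot z=\delta x+\phi_3z$. The other three become
\begin{gather*}
   \delta(\delta x+\phi_3y)=\phi_1x+\phi_2y,\qquad
   \pi(\delta\pi_1x+\phi_3v)=\phi_1x+\varepsilon v,\\
   \varepsilon(\delta\pi_2y+\phi_3\pi_3z)=\phi_2y+\phi_3z .
\end{gather*}
By the fact just recalled, they show in turn that $\delta$, $\varepsilon\phi_3^{-1}$ and $\varepsilon$ are affine. So $\delta$ and $\phi_3$ are affine permutations, and $Q$ is an affine quasigroup.
\end{proof}

\begin{lemma}\label{Lm:QGroup}
Let $Q$ be a quasigroup satisfying $\cE$. If $G$ is trivial, or if $Q$ is finite and $G$ has no nontrivial finite quotient, then $Q$ is a group.
\end{lemma}

\begin{proof}
By Lemma \ref{Lm:Affine}, $x\cdot z=\alpha(x)+c+\beta(z)$. All translations of $Q$ lie in $\operatorname{Hol}(Q,+)$. The maps $x\mapsto x+g$ with $g$ central in $(Q,+)$ form a normal subgroup $Z$ of $\operatorname{Hol}(Q,+)$. Let $\Delta=\operatorname{Hol}(Q,+)/Z$. Fix $y\in Q$, and let $\psi\colon F\to\Delta$ be the resulting homomorphism. We claim that $\psi(U_i)=\psi(U_i')$ for $1\le i\le\kappa$.

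There are automorphisms $\gamma_j$ and constants $c_j$ with
\[
   f(v_1,v_2,\dots)=c_0+\gamma_1v_1+c_1+\gamma_2v_2+c_2+\cdots .
\]
Fix all variables of $\cE$ except $z_{i-1}$, $u_i$ and $z_i$. Then $\cE$ takes the form
\[
   h_1+\xi+\gamma U_iu_i+\eta+h_2=h_1'+\xi+\gamma U_i'u_i+\eta+h_2' .
\]
Here $h_1$, $h_2$, $h_1'$, $h_2'$ are constants and $\gamma$ is an automorphism. The elements $\xi$ and $\eta$ are bijective functions of $z_{i-1}$ and $z_i$, the same on both sides, so they range independently over $Q$. Rearranging,
\[
   -\xi+(-h_1'+h_1)+\xi=\gamma U_i'u_i+\eta+(h_2'-h_2)-\eta-\gamma U_iu_i .
\]
The right side does not involve $\xi$, so $-h_1'+h_1$ is central. Then $\eta+(h_2'-h_2)-\eta$ does not depend on $\eta$, so $h_2'-h_2$ is central as well. Hence $U_iu_i$ and $U_i'u_i$ differ by a central element that does not depend on $u_i$. This proves the claim.

Under either hypothesis, every homomorphism $G\to\Delta$ is trivial. Lemma \ref{Lm:Collapse}(ii) gives $L_{yy}\equiv L_y^2$ and $R_{yy}\equiv R_y^2$ modulo $Z$. Every left translation has the form $z\mapsto g+\beta(z)$, so the first congruence gives $\beta=\beta^2$. Every right translation has the form $x\mapsto\alpha(x)+g$, so the second gives $\alpha=\alpha^2$. Thus $x\cdot z=x+c+z$, which is associative.
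\end{proof}

\section{A law for loops}\label{Sc:Loops}

\noindent In loops it is easy to merge several laws into one. The difficulty now is that the loops in question need not be affine.

In this section $F$ is free on the two letters $\lambda=L_{\tau(y)}^2$ and $\rho=R_{\tau(y)}^2$, with $\tau$ from Lemma \ref{Lm:Tau}. Define $\varphi\colon F\to H$ by $\varphi(\lambda)=b$ and $\varphi(\rho)=a$. It is onto by Lemma \ref{Lm:H}. If $y\in Q'_M$ has parity $\epsilon\in\{0,1\}$, then a word $W\in F$ acts on $Q'_M$ by
\begin{equation}\label{Eq:Act}
   (i,u)\mapsto(i,\varphi(W)^\epsilon u).
\end{equation}
Let $\Sigma'$ be the list of $k+3$ admissible pairs that Lemma \ref{Lm:Collapse} provides for the word $[\lambda,\rho]$.

\begin{lemma}\label{Lm:Interp}
Let $h\colon\{0,1\}^3\to H$ satisfy $h(0,0,0)=1$. Then there are words $W_1,\dots,W_q\in F'$ and indices $j_1,\dots,j_q\in\{1,2,3\}$ such that
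\[
   h(\epsilon_1,\epsilon_2,\epsilon_3)=\varphi(W_1)^{\epsilon_{j_1}}\cdots\varphi(W_q)^{\epsilon_{j_q}}\qquad\text{for all }\epsilon_1,\epsilon_2,\epsilon_3 .
\]
\end{lemma}

\begin{proof}
The functions of this form make up a group under pointwise multiplication. As $H$ is perfect, this group contains $g^{\epsilon_i}$ for every $g\in H$. Since $[g^{\epsilon},g'^{\,\epsilon'}]=[g,g']^{\epsilon\epsilon'}$ for $\epsilon,\epsilon'\in\{0,1\}$, it also contains $g^{\epsilon_i\epsilon_j}$ and $g^{\epsilon_1\epsilon_2\epsilon_3}$ for every $g\in H$. With these three kinds of function we can prescribe in turn the values at the points with one, two and three nonzero coordinates.
\end{proof}

Let $x_\nu=(\epsilon_\nu,u_\nu)\in Q'_M$ for $\nu=1,2,3$. By Example \ref{Ex:L}, the second coordinates of $(x_1x_2)x_3$ and $x_1(x_2x_3)$ have the forms $\sum A_\nu u_\nu$ and $\sum A_\nu'u_\nu$. The coefficients $A_\nu$, $A_\nu'\in H$ depend only on the three parities, and equal $1$ when all parities are $0$.

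For each $\nu$, apply Lemma \ref{Lm:Interp} to the function $h_\nu=A_\nu^{-1}A_\nu'$. With the resulting words and indices, put
\[
   O_\nu^{\pm}=W_1^{\pm}[x_{j_1}]\cdots W_q^{\pm}[x_{j_q}],
\]
where $U[x]$ denotes the word $U$ with $y$ replaced by $x$. The terms $O_\nu^+x_\nu$ and $O_\nu^-x_\nu$ have the same string. Finally, let $\mu(x)$ be the term $L_x^{m-1}x$, whose string is $x^m$. Consider the following weak associative laws:
\begin{enumerate}
\item[(L1)] the three laws stating that $\mu(x)$ lies in the nucleus;
\item[(L2)] $L_x^mz=\mu(x)z$ and $R_x^mz=z\mu(x)$;
\item[(L3)] $x\cdot\mu(yx)=\mu(xy)\cdot x$;
\item[(L4)] $Ux=U'x$ for all $(U,U')\in\Sigma'$;
\item[(L5)] $(O_1^+x_1\cdot O_2^+x_2)\cdot O_3^+x_3=O_1^-x_1\cdot(O_2^-x_2\cdot O_3^-x_3)$.
\end{enumerate}
Rewrite them in pairwise disjoint sets of variables. Let $\cE'$ equate the product of all left sides with the product of all right sides, ordered and bracketed alike. This is a weak associative law in at most $2k+24$ variables. In loops it is equivalent to (L1)--(L5): to recover one of the laws, set all other variables equal to the neutral element.

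\begin{lemma}\label{Lm:LHolds}
Every $Q'_M$ satisfies $\cE'$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Order}, $\mu(x)$ is always the neutral element, and (L1)--(L3) hold. The laws (L4) follow from \eqref{Eq:Act} and Lemma \ref{Lm:Collapse}(i). By \eqref{Eq:Act} and \eqref{Eq:Trivial}, $O_\nu^-$ acts trivially, while $O_\nu^+$ preserves parity and multiplies the second coordinate by $A_\nu^{-1}A_\nu'$. This gives (L5).
\end{proof}

\begin{lemma}\label{Lm:LGroup}
Let $Q$ be a loop satisfying $\cE'$. If $G$ is trivial, or if $Q$ is finite and $G$ has no nontrivial finite quotient, then $Q$ is a group.
\end{lemma}

\begin{proof}
By (L1), the elements $\mu(w)$, $w\in Q$, generate a subgroup $\cN$ of the nucleus. We first show that
\begin{equation}\label{Eq:Normal}
   x\cN\subseteq\cN x\qquad\text{for all }x\in Q.
\end{equation}
Given $w$, choose $y$ with $yx=w$. Then $x\mu(w)\in\cN x$ by (L3). The $g\in\cN$ with $xg\in\cN x$ form a subgroup, since $xg=g'x$ implies $xg^{-1}=g'^{-1}x$ and products are treated in the same way. This proves \eqref{Eq:Normal}.

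Every homomorphism $G\to\operatorname{Sym}(Q)$ is trivial. By (L4) and Lemma \ref{Lm:Collapse}(ii), the permutations $\lambda$ and $\rho$ commute, for every value of $y$. By \eqref{Eq:Central}, $W^+$ and $W^-$ act alike for every $W\in F'$. Hence $O_\nu^+=O_\nu^-$ on $Q$.

Each $W^-$ is a product of copies of $\lambda^m$ and $\rho^m$. By (L2), it is a product of translations by elements of $\cN$. So \eqref{Eq:Normal} gives $O_\nu^-x_\nu=n_\nu x_\nu$ for some $n_\nu\in\cN$, which depends on $x_1$, $x_2$, $x_3$. Now (L5) reads
\[
   (n_1x_1\cdot n_2x_2)\cdot n_3x_3=n_1x_1\cdot(n_2x_2\cdot n_3x_3).
\]
Using \eqref{Eq:Normal}, write $x_1n_2=n_2'x_1$, $x_2n_3=n_3'x_2$ and $x_1n_3'=n_3''x_1$. All these elements of $\cN$ are nuclear, so the two sides equal
\[
   n_1n_2'n_3''\cdot(x_1x_2)x_3\qquad\text{and}\qquad n_1n_2'n_3''\cdot x_1(x_2x_3).
\]
Cancelling on the left gives the associative law.
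\end{proof}

\section{Main result}

\begin{theorem}\label{Th:Main}
There is an algorithm that takes an integer $d\ge1$ and a finite presentation, with $k$ relators, of a group $G$, and returns two weak associative laws $\cE$ and $\cE'$ with the following properties. Each has at most $2k+39$ variables, and only one variable is repeated in $\cE$. Moreover:
\begin{enumerate}
\item[(i)] If $G$ is trivial, then the quasigroups satisfying $\cE$ are exactly the groups, and so are the loops satisfying $\cE'$.
\item[(ii)] If $G$ has no nontrivial finite quotient, then the finite quasigroups satisfying $\cE$ are exactly the finite groups, and so are the finite loops satisfying $\cE'$.
\item[(iii)] If $G$ is nontrivial, then $\cE$ holds in a quasigroup that has no left or right neutral element and satisfies no nontrivial identity of depth at most $d$; and $\cE'$ holds in a loop that satisfies no identity of Bol-Moufang type.
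\item[(iv)] If $G$ has a nontrivial finite quotient, both examples in \emph{(iii)} can be taken finite.
\end{enumerate}
\end{theorem}

\begin{proof}
First compute the abelianization of $G$. If it is nontrivial, then $G$ has a nontrivial finite quotient, and we may replace $G$ by $A_5=\langle g,h\mid g^2,h^3,(gh)^5\rangle$. So assume that $G$ is perfect, and take $\cE$ and $\cE'$ from Sections \ref{Sc:Quasi} and \ref{Sc:Loops}.

Every group satisfies both laws, so (i) and (ii) follow from Lemmas \ref{Lm:QGroup} and \ref{Lm:LGroup}. For (iii) and (iv), take $V$ from Lemma \ref{Lm:Module}, put $M=V^N$, and use Lemmas \ref{Lm:QBad}, \ref{Lm:LBad}, \ref{Lm:QHolds} and \ref{Lm:LHolds}.

It remains to see that the laws can be computed. The numbers $N$, $p$, $m$, the presentation of $K$, the matrices $a$, $b$ and the term $\tau$ are explicit. The other choices are finite lists of words and indices:
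\begin{itemize}
\item the words $X_i$ and $w_i'$ in Lemma \ref{Lm:Collapse};
\item the words $W_1$, $W_2$, $W_3$ in Section \ref{Sc:Quasi};
\item the words and indices in Lemma \ref{Lm:Interp}.
\end{itemize}
Apart from their syntactic form, all that is required of them is a finite set of equalities in $K$. These express, respectively, that $\varphi$ kills the $k+e$ words displayed in Lemma \ref{Lm:Collapse}, that \eqref{Eq:Frame} holds for $f_j=\varphi(W_j)$, and that the formula of Lemma \ref{Lm:Interp} holds. Since $K$ is finitely presented, the equalities true in $K$ can be enumerated. We have shown that suitable choices exist, whether or not $K=0$. So we find one by enumerating candidates and true equalities in parallel.
\end{proof}

\begin{corollary}\label{Cr:Und}
There is a number $v$ such that none of the following questions is decidable for weak associative laws in at most $v$ variables.
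\begin{enumerate}
\item[(a)] Is every quasigroup satisfying the law a loop? A left loop? A right loop?
\item[(b)] Does the law imply $I$ in quasigroups? Here $I$ is any fixed nontrivial weak associative law, for instance associativity.
\item[(c)] Does the law imply $I$ in loops? Here $I$ is associativity, or any fixed identity of Bol-Moufang type.
\item[(d)] Does the law define a variety of quasigroups of Bol-Moufang type? A variety of loops of Bol-Moufang type?
\end{enumerate}
For the questions about quasigroups we may further assume that only one variable is repeated. With no bound on the number of variables, \emph{(a)}, \emph{(b)} and \emph{(c)} are also undecidable for finite quasigroups and finite loops.
\end{corollary}

\begin{proof}
Take $d\ge3$ at least as large as the depth of $I$. By Theorem \ref{Th:Main}, the answer for $\cE$ or $\cE'$ is yes exactly when $G$ is trivial. For (d), note that groups are defined by the Bol-Moufang identity $x(x(yz))=x((xy)z)$. Now apply Theorem \ref{Th:AR}, with $v=2k_0+39$. In the finite case the answer is yes exactly when $G$ has no nontrivial finite quotient, and Theorem \ref{Th:BW} applies.
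\end{proof}

Part (a) is the negative solution of Belousov's problem. The next corollary describes the limits of the search for finite counterexamples.

\begin{corollary}
There is a weak associative law that forces every finite quasigroup to be a group, yet holds in an infinite quasigroup with no left or right neutral element. There is also one that forces every finite loop to be a group, yet holds in a nonassociative loop. When a weak associative law holds in some finite quasigroup that is not a loop, the least order of such a quasigroup is not bounded by any computable function of the length of the law.
\end{corollary}

\begin{proof}
For the first two statements, apply Theorem \ref{Th:Main} to Higman's infinite finitely presented group with no nontrivial finite quotients \cite{Hi}. A computable bound would make the finite version of Corollary \ref{Cr:Und}(a) decidable.
\end{proof}

\section{Laws of special shape}\label{Sc:Special}

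\noindent We close by locating the boundary of undecidability. First, the repeated variable in Corollary \ref{Cr:Und}(a) cannot be dispensed with.

Let $s=t$ be a weak associative law with string $x_1\cdots x_q$, all variables distinct. Let $D_s(i)\in\Z^2$ record the numbers of left and right turns in the address of $x_i$ in $s$. Let $\Lambda\le\Z^2$ be generated by the differences $D_s(i)-D_t(i)$. Lehtonen and Waldhauser \cite{LW} used such lattices to describe the laws of this shape in affine quasigroups with $c=0$. The following is a short supplement to their work and to Theorem \ref{Th:Be}.

\begin{proposition}
A weak associative law without repeated variables forces a quasigroup to be a loop if and only if $\Lambda=\Z^2$. In that case it forces the quasigroup to be a group.
\end{proposition}

\begin{proof}
If $\Lambda\ne\Z^2$, choose a nontrivial homomorphism $\chi\colon\Z^2\to\mathbb C^\times$ that kills $\Lambda$. The quasigroup $x\cdot z=\chi(1,0)x+\chi(0,1)z$ on $\mathbb C$ satisfies the law and is not a loop.

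Let $\Lambda=\Z^2$, and let $Q$ satisfy the law. By Theorem \ref{Th:Be}, $x\cdot z=\alpha(x)+c+\beta(z)$. Define an automorphism $\omega$ by $\omega(g)=\beta^{-1}(-c+\alpha(g)+c)$. Then
\begin{gather*}
   (g+x)\cdot z=\alpha(g)+(x\cdot z),\qquad x\cdot(z+g)=(x\cdot z)+\beta(g),\\
   (x+g)\cdot z=x\cdot(\omega(g)+z).
\end{gather*}
The pairs $(i,j)$ with $\alpha^i\omega\beta^j=\omega$ form a subgroup $\Lambda'$ of $\Z^2$. We show that it contains $\Lambda$.

Adding $g$ to $x_1$ on the left, and using the first rule, shows that $D_s(1)-D_t(1)\in\Lambda'$. Next consider $x_i$ and $x_{i+1}$. Below their last common ancestor in $s$, the path to $x_i$ turns left once and then right $j$ times, and the path to $x_{i+1}$ turns right once and then left $l$ times. Let $j'$, $l'$ be the corresponding numbers for $t$.

By the three rules, replacing $x_i$ by $x_i+g$ has the same effect on $s$ as replacing $x_{i+1}$ by $\alpha^{-l}\omega\beta^j(g)+x_{i+1}$. The same holds for $t$, with $j'$ and $l'$. Since $s$ and $t$ are the same function, injective in $x_{i+1}$, we get $\alpha^{-l}\omega\beta^j=\alpha^{-l'}\omega\beta^{j'}$. Hence $\Lambda'$ contains
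\[
   (l-l',\,j'-j)=\bigl(D_s(i+1)-D_t(i+1)\bigr)-\bigl(D_s(i)-D_t(i)\bigr).
\]
Thus $\Lambda'=\Z^2$. So $\alpha$ and $\beta$ are the identity, and $Q$ is a group.
\end{proof}

The condition $\Lambda=\Z^2$ says that the $2\times2$ minors of the listed generators have greatest common divisor $1$, so it is easily tested.

If finite sets of laws are allowed, we can determine the exact number of variables at which undecidability begins.

\begin{proposition}
It is undecidable whether a finite set of weak associative laws in two variables forces a quasigroup to be a loop, and whether a finite set of weak associative laws in three variables forces a loop to be a group. With one variable fewer, the answer to either question is always no.
\end{proposition}

\begin{proof}
As in Theorem \ref{Th:Main}, we may assume that $G$ is perfect. For the first question use the laws $U_ix=U_i'x$ of Section \ref{Sc:Quasi}. If $G$ is nontrivial, they hold in a quasigroup that is not a loop, by Lemmas \ref{Lm:QBad} and \ref{Lm:QHolds}. If $G$ is trivial, they imply $L_{yy}=L_y^2$ and $R_{yy}=R_y^2$, by Lemma \ref{Lm:Collapse}. A left alternative quasigroup is a left loop and a right alternative quasigroup is a right loop \cite{PV2}, so the laws then force a loop. For the second question use (L1)--(L5).

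Weak associative laws in one variable hold in the idempotent quasigroup $x\cdot z=-x-z$ on $\Z_3$, which is not a loop. Weak associative laws in two variables hold in every Moufang loop, by Moufang's theorem, and there are nonassociative Moufang loops.
\end{proof}

Two questions remain open. We do not know whether Belousov's problem is undecidable for a \emph{single} weak associative law in three variables. Nor do we know whether it is decidable when, as in the identities of Bol-Moufang type, one variable occurs twice and all the others once.

\end{document}
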